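\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\pip}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dOmp}{d_{\Om_\pip}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title[Uniformity under distance weights]{A short proof that weights
depending on distance to the boundary preserve uniform domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gibara and Shanmugalingam showed that an unbounded uniform domain becomes a
bounded uniform domain when its metric is dampened by a suitable function of
the distance to the boundary and a point at infinity is added. In this note
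we derive their theorem from two elementary integral estimates. The proof
needs no doubling condition on the weight, and it shows that the uniformity
constant grows by a factor of at most $5$, whatever the weight. We also
determine when the transformed domain is locally compact.
\end{abstract}

\maketitle

\section{Introduction}

Sphericalization is the metric space counterpart of stereographic projection:
it replaces an unbounded space by a bounded one with an extra point. Versions
of it were developed in~\cite{BB,BK,BHX}, and Buckley, Herron and
Xie~\cite{BHX} proved that it preserves uniform domains. For boundary value
problems one would like, in addition, to leave the geometry near the boundary
untouched. Gibara and Shanmugalingam~\cite{GS} achieved this with a conformal
weight that depends only on the distance to the boundary. The aim of this note
is to give a short proof of their main result,~\cite[Theorem~1.1]{GS}.

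That result was applied to the Dirichlet problem in~\cite{GKS}, where it is
also shown, for bounded boundaries and a smaller class of weights, that the
domain stays uniform when the point at infinity is removed. Weights depending
on the distance to a single base point are studied in~\cite{KRST,KRST2}; there
the point at infinity belongs to the boundary, and further conditions on the
weight are needed. These later results do not contain the theorem
of~\cite{GS}, and the original proof is the only earlier one known to us.

To describe the construction, let $(\Om,d)$ be an unbounded uniform domain with
constant $C_U$, completion $\overline\Om$ and boundary
$\partial\Om=\overline\Om\setminus\Om$, and put
$d_\Om(x)=\dist(x,\partial\Om)$. Let $\pip:(0,\infty)\to(0,1]$ be
non-increasing and integrable, with $\pip=1$ on $(0,1]$. For $x,y\in\Om$ put
\[
d_\pip(x,y):=\inf_\gamma\int_\gamma\pip\circ d_\Om\,ds,
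\]
where $\gamma$ runs through the rectifiable curves in $\Om$ from $x$ to $y$.
This extends to a metric on $\overline\Om$ (Lemma~\ref{lem:completion}), and
$\Om_\pip$ is what remains of the completion of $(\overline\Om,d_\pip)$ after
$\partial\Om$ is removed. We prove the following.

\begin{theorem}\label{thm:main}
The space $(\Om_\pip,d_\pip)$ is bounded, consists of $\Om$ and one further
point $\infty$, and has boundary $\partial\Om_\pip=\partial\Om$. Moreover:
\begin{enumerate}
\item Any two distinct points of $\Om_\pip$ are joined by a curve in
$\Om_\pip$ that is $5C_U$-uniform with respect to $d_\pip$.
\item The identity map $I:\Om\to\Om_\pip\setminus\{\infty\}$ is a locally
bi-Lipschitz homeomorphism. For every $\zeta\in\partial\Om$ we have
$d\le d_\pip\le C_U\,d$ on $\Om\cap B_d(\zeta,1/3)$, and $d_\pip=d$ on this set
if $\Om$ is a length space.
\item $\Om_\pip$ is locally compact at each point of $\Om$. It is locally
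compact at $\infty$ if and only if $\partial\Om$ is bounded with respect to $d$.
\end{enumerate}
\end{theorem}

In~\cite{GS} the weight is also required to be continuous and to satisfy
$\pip(t)\le C_\pip\,\pip(2t)$, and the uniformity constant is allowed to depend
on $C_\pip$. None of this is needed here. Part~(3) clarifies a point of
terminology. Local compactness is listed in the definition of a uniform domain
in~\cite{GS}, but what is proved there for $\Om_\pip$ is the existence of
uniform curves, as in~(1). By~(3), local compactness holds as well when
$\partial\Om$ is bounded, while for unbounded $\partial\Om$ it is false and
uniformity of $\Om_\pip$ has to be understood in the sense of~(1).

The proof in~\cite{GS} cuts $\Om$ into dyadic layers. It treats pairs of points
in six lemmas, according to their layers and their distance, by subdividing
$d$-uniform curves and splicing them with almost shortest $d_\pip$-curves. We
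take these two kinds of curves from~\cite{GS}. Our observation is that for
$x,y\in\Om$ one of the two always works as it stands. Let
$h(x)=\int_0^{d_\Om(x)}\pip(t)\,dt$. If $d_\pip(x,y)<\min\{h(x),h(y)\}$, then an
almost shortest curve is too short to come near the boundary. Otherwise every
$d$-uniform curve from $x$ to $y$ is $d_\pip$-uniform. The two estimates behind
this adapt classical computations: Lemma~\ref{lem:lower} follows the lower
bound of Gehring and Palka~\cite{GP} for the quasihyperbolic metric, and
Lemma~\ref{lem:upper} integrates the weight along a uniform curve as Gehring
and Osgood~\cite{GO} and Gehring and Martio~\cite{GM} did for powers of $d_\Om$.
A radial analogue of the Lipschitz property of $h$ appears in~\cite{KRST}. The
only result we quote is~\cite[Proposition~2.20]{BHK}, and it is used only
for~(3).

As an illustration, take the half-plane $\Om=\R\times(0,\infty)$ and any $\pip$
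as above, for instance $\min\{1,t^{-2}\}$, or $\min\{1,e^{1-t}\}$, which is not
covered by~\cite{GS}. Then $h(x)$ is the $d_\pip$-length of the vertical segment
from $x$ to the boundary. The points $(j,R)$, $j\in\mathbb Z$, lie at
$d_\pip$-distance $\int_R^\infty\pip(t)\,dt$ from $\infty$ and at least
$\pip(R+1)$ from one another. Since $R$ can be arbitrarily large, no
neighborhood of $\infty$ is compact.

\section{Preliminaries}

Let $(\Om,d)$ be a non-complete metric space, and write $\ell_d$ for length
with respect to $d$. A curve $\gamma$ in $\Om$ from $x$ to $y$ is
\emph{$C$-uniform} if
\begin{itemize}
\item $\ell_d(\gamma)\le C\,d(x,y)$, and
\item $\min\{\ell_d(\gamma_{x,z}),\ell_d(\gamma_{z,y})\}\le C\,d_\Om(z)$ for
every point $z=\gamma(t)$ of the curve.
\end{itemize}
Here $\gamma_{x,z}$ and $\gamma_{z,y}$ are the parts of $\gamma$ before and
after time $t$. The space is a \emph{uniform domain} with constant $C_U\ge1$ if
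it is locally compact and any two distinct points are joined by a $C_U$-uniform
curve. Local compactness makes $\Om$ open in $\overline\Om$, so the
$1$-Lipschitz function $d_\Om$ vanishes exactly on $\partial\Om$. Uniform curves
in $\Om_\pip$ are defined in the same way, using the $d_\pip$-length
$\ell_\pip$ and the $d_\pip$-distance $\dOmp$ to $\partial\Om_\pip$.

\medskip
\noindent{\bf Standing assumptions:} \emph{$(\Om,d)$ is an unbounded uniform
domain with constant $C_U$. The weight $\pip:(0,\infty)\to(0,1]$ is
non-increasing, equals $1$ on $(0,1]$, and has finite integral
$M:=\int_0^\infty\pip(t)\,dt$.}

\begin{definition}
For $t\ge0$ and $x\in\overline\Om$ let
\[
\Phi(t):=\int_0^t\pip(s)\,ds,\qquad h(x):=\Phi(d_\Om(x)).
\]
Thus $\Phi$ is an increasing homeomorphism of $[0,\infty)$ onto $[0,M)$.
\end{definition}

Since $\pip\le1$, we have $d_\pip\le C_U\,d$, and $d_\pip\le d$ if $\Om$ is a
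length space. In particular $d_\pip$ extends by $d$-continuity to a
pseudometric on $\overline\Om$, for which $\Om$ is dense. Applying the
definition of $d_\pip$ to subcurves shows that
$\ell_\pip(\gamma)\le\int_\gamma\pip\circ d_\Om\,ds$ for every $d$-rectifiable
curve $\gamma$ in $\Om$. Hence any $x,y\in\Om$ are joined by curves in $\Om$
whose $d_\pip$-length is arbitrarily close to $d_\pip(x,y)$.

\begin{lemma}\label{lem:lower}
For all $x,y\in\overline\Om$,
\begin{equation}\label{eq:lower}
d_\pip(x,y)\ge\int_0^{d(x,y)}\pip(d_\Om(x)+s)\,ds
=\Phi\bigl(d_\Om(x)+d(x,y)\bigr)-h(x).
\end{equation}
In particular, $h$ is $1$-Lipschitz with respect to $d_\pip$.
\end{lemma}

\begin{proof}
By continuity we may assume that $x,y\in\Om$. A rectifiable curve $\gamma$ from
$x$ to $y$, parametrized by arc length, has length at least $d(x,y)$ and
satisfies $d_\Om(\gamma(s))\le d_\Om(x)+s$. As $\pip$ is non-increasing,
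\eqref{eq:lower} follows. Its right-hand side is at least $h(y)-h(x)$, because
$d_\Om(x)+d(x,y)\ge d_\Om(y)$.
\end{proof}

Keeping only $s\le1$ in the integral, we obtain for $x,y\in\overline\Om$ with
$d_\Om(x)\le R$ that
\begin{equation}\label{eq:compare}
\pip(R+1)\min\{1,d(x,y)\}\le d_\pip(x,y)\le C_U\,d(x,y).
\end{equation}

\begin{lemma}\label{lem:upper}
Let $\gamma$ be a $C_U$-uniform curve in $(\Om,d)$ from $x$ to $y$. Then
\begin{equation}\label{eq:cone}
\min\{\ell_\pip(\gamma_{x,z}),\ell_\pip(\gamma_{z,y})\}\le C_U\,h(z)
\quad\text{for every $z$ on $\gamma$,}
\end{equation}
and
\begin{equation}\label{eq:upper}
\ell_\pip(\gamma)\le 2C_U\,\Phi(d(x,y)).
\end{equation}
Moreover, $d_\pip(x,y)\to0$ as $\min\{d_\Om(x),d_\Om(y)\}\to\infty$.
\end{lemma}

\begin{proof}
Parametrize $\gamma:[0,L]\to\Om$ by $d$-arc length. For $s\le L/2$ uniformity
gives $d_\Om(\gamma(s))\ge s/C_U$. So for $t\le L/2$,
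\[
\ell_\pip(\gamma|_{[0,t]})\le\int_0^t\pip(s/C_U)\,ds=C_U\,\Phi(t/C_U).
\]
Here $t/C_U$ is at most $d_\Om(\gamma(t))$, and also at most $d(x,y)$. The same
is true of the reversed curve, which proves~\eqref{eq:cone}
and~\eqref{eq:upper}.

If $d_\Om(x),d_\Om(y)\ge R$, then also $d_\Om(\gamma(s))\ge R-s$, and likewise
for the reversed curve. Therefore
\[
d_\pip(x,y)\le2\int_0^\infty\pip\bigl(\max\{s/C_U,\,R-s\}\bigr)\,ds.
\]
The integrand is dominated by $\pip(s/C_U)$ and tends to $0$ pointwise as
$R\to\infty$, so the integral tends to $0$.
\end{proof}

We can now identify the completion.

\begin{lemma}\label{lem:completion}
On $\overline\Om$, $d_\pip$ is a metric inducing the same topology as $d$. Its
completion has exactly one new point $\infty$, and $x_j\to\infty$ whenever
$d_\Om(x_j)\to\infty$. With $h(\infty):=M$, the function $h$ is $1$-Lipschitz on
the completion. Furthermore, $\Om_\pip=\Om\cup\{\infty\}$,
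$\partial\Om_\pip=\partial\Om$, and
\begin{equation}\label{eq:height}
h\le\dOmp\quad\text{on }\Om_\pip.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from~\eqref{eq:compare}, which also shows that each set
$\{x\in\overline\Om: d_\Om(x)\le R\}$ is $d_\pip$-complete. So a
$d_\pip$-Cauchy sequence $(x_j)_j$ in $\Om$ either converges in $\overline\Om$
or satisfies $d_\Om(x_j)\to\infty$.

Sequences with $d_\Om(x_j)\to\infty$ exist, since $\Om$ is unbounded and the
midpoint $z$ of a $C_U$-uniform curve from $x$ to $y$ has
$d_\Om(z)\ge d(x,y)/(2C_U)$. By the last part of Lemma~\ref{lem:upper}, all such
sequences are $d_\pip$-Cauchy and have the same limit $\infty$ in the
completion. The $1$-Lipschitz extension of $h$ takes the value $M$ there, so
$\infty\notin\overline\Om$. Thus the completion is
$\overline\Om\cup\{\infty\}$. The set $\Om_\pip=\Om\cup\{\infty\}$ is dense in
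it, whence $\partial\Om_\pip=\partial\Om$. Finally, \eqref{eq:height} holds
because $h$ is $1$-Lipschitz and vanishes on $\partial\Om$.
\end{proof}

\section{Uniformity of $\Om_\pip$}

In view of~\eqref{eq:height}, we may use $h$ in place of $\dOmp$ when checking
that a curve is uniform. The next lemma is the main step.

\begin{lemma}\label{lem:finite}
Any two distinct points $x,y\in\Om$ are joined by a curve $\gamma$ in $\Om$
that satisfies~\eqref{eq:cone} and $\ell_\pip(\gamma)\le4C_U\,d_\pip(x,y)$.
\end{lemma}

\begin{proof}
Let $r=d_\pip(x,y)$, and label the points so that $h(x)\le h(y)$.

\smallskip
\noindent{\bf Case 1:} $h(x)\le r$. Let $\gamma$ be a $C_U$-uniform curve in
$(\Om,d)$ from $x$ to $y$. It satisfies~\eqref{eq:cone}, and
by~\eqref{eq:upper} and~\eqref{eq:lower},
\[
\ell_\pip(\gamma)\le2C_U\,\Phi(d(x,y))\le2C_U\,(h(x)+r)\le4C_U\,r.
\]

\noindent{\bf Case 2:} $h(x)>r$. Let $\gamma$ be a curve in $\Om$ from $x$ to
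$y$ with $\ell_\pip(\gamma)<\min\{2r,h(x)\}$. Given $z$ on $\gamma$, let $m$ be
the minimum in~\eqref{eq:cone}. Then $2m\le h(x)$, and $z$ is within
$d_\pip$-distance $m$ of $x$ or of $y$. Since $h$ is $1$-Lipschitz,
$h(z)\ge h(x)-m\ge m$.
\end{proof}

To reach $\infty$ we attach a short tail to one of these curves.

\begin{lemma}\label{lem:infinite}
Every $x\in\Om$ is joined to $\infty$ by a $5C_U$-uniform curve in
$(\Om_\pip,d_\pip)$.
\end{lemma}

\begin{proof}
Let $r=d_\pip(x,\infty)$ and $\eps=\min\{r/5,\,M/(C_U+2)\}$. For $j\ge1$ choose
$w_j\in\Om$ with $d_\pip(w_j,\infty)<2^{-j-1}\eps$, and join $w_j$ to $w_{j+1}$
in $\Om$ by a curve of $d_\pip$-length less than $2^{-j}\eps$. Traversed in
order and completed by the end point $\infty$, these form a curve $\sigma$ in
$\Om_\pip$ with $\ell_\pip(\sigma)\le\eps$. Let $\beta$ be the curve from $x$ to
$w_1$ given by Lemma~\ref{lem:finite}, and let $\gamma$ be $\beta$ followed by
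$\sigma$. Then
\[
\ell_\pip(\gamma)\le4C_U(r+\eps)+\eps\le5C_U\,r.
\]

Let $z$ be a point on $\gamma$ with $\ell_\pip(\gamma_{x,z})>C_U\,h(z)$. Then
$\ell_\pip(\gamma_{z,\infty})\le C_U\,h(z)+\eps$; this follows
from~\eqref{eq:cone} if $z$ is on $\beta$, and is clear if $z$ is on $\sigma$.
Since $h$ is $1$-Lipschitz,
\[
(C_U+2)\,\eps\le M=h(\infty)\le h(z)+\ell_\pip(\gamma_{z,\infty})
\le(C_U+1)\,h(z)+\eps.
\]
Hence $\eps\le h(z)$, and so $\ell_\pip(\gamma_{z,\infty})\le(C_U+1)\,h(z)$.
By~\eqref{eq:height}, $\gamma$ is $5C_U$-uniform.
\end{proof}

It remains to assemble the pieces and to settle local compactness.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:completion} identifies $\Om_\pip$ and its boundary, and
by~\eqref{eq:upper} the diameter of $\Om_\pip$ is at most $2C_UM$. Part~(1)
follows from Lemmas~\ref{lem:finite} and~\ref{lem:infinite} together
with~\eqref{eq:height}.

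For~(2), the map $I$ is a homeomorphism by Lemma~\ref{lem:completion}, and it
is bi-Lipschitz on each $d$-ball of radius $1/2$ by~\eqref{eq:compare}. If
$\zeta\in\partial\Om$ and $x,y\in B_d(\zeta,1/3)$, then $d_\Om(x)+d(x,y)<1$, so
\eqref{eq:lower} reads $d_\pip(x,y)\ge d(x,y)$. We have already noted that
$d_\pip\le C_U\,d$ in general and $d_\pip\le d$ in a length space.

The first claim of~(3) holds because $\Om$ is open in $\Om_\pip$ and $I$ is a
homeomorphism. Suppose that $\partial\Om$ is $d$-bounded. Closed bounded subsets
of the completion of a uniform domain are
compact~\cite[Proposition~2.20]{BHK}, so each set
$\{x\in\overline\Om:d_\Om(x)\le R\}$ is compact. A sequence in $\overline\Om$
either has a subsequence in one of these sets or converges to $\infty$. Hence
$\overline\Om\cup\{\infty\}$ is compact, and its open subset
$\Om_\pip=\{h>0\}$ is locally compact.

Suppose instead that $\partial\Om$ is $d$-unbounded, and let $U$ be a
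neighborhood of $\infty$ in $\Om_\pip$. By Lemma~\ref{lem:completion}, $U$
contains $S=\{d_\Om=R\}$ for some $R>0$. Given $\zeta\in\partial\Om$, choose
$x,y\in\Om$ with $d(x,\zeta)<R$ and $d(x,y)\ge2C_UR$. A $C_U$-uniform curve
$\gamma$ in $(\Om,d)$ from $x$ to $y$, parametrized by arc length, satisfies
$d_\Om(\gamma(0))<R\le d_\Om(\gamma(C_UR))$, and so it meets $S$ within
$d$-distance $(C_U+1)R$ of $\zeta$. Thus $S$ is $d$-unbounded and contains an
infinite sequence with mutual $d$-distances at least $1$.
By~\eqref{eq:compare} the mutual $d_\pip$-distances are at least $\pip(R+1)$,
and therefore $U$ is not compact.
\end{proof}

\end{document}
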